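\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{{\mathbb N}_0}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\s}{{\{0,1\}^*}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
\title{The Rate of Transience of Random Emulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"uller proved that the Markov process in which universal computers emulate each other at random
is transient. We determine its rate of transience. The expected number of visits to a given computer
after time $N$ is asymptotically a constant multiple of the probability that an optimal prefix machine
with oracle $\emptyset'''$ halts after more than $N$ steps. No such asymptotic formula holds for the individual
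$n$-step probabilities.

We also find all possible return probabilities: they are exactly the numbers in $(0,1)$ that are left-c.e.\
and Martin-L\"of random relative to $\emptyset'''$. These results hold both for arbitrary computers and
for prefix computers.

Finally, we determine the lower and upper limits of the string probability up to constant factors, and we
identify the finitely generated groups of output symmetries that force transience.
\end{abstract}

\section{Introduction and Main Results}
\label{SecIntro}
The algorithmic probability of a string is the chance that a universal computer prints it when given
random bits. A change of computer can change this number by a bounded factor~\cite{LV}.
M\"uller~\cite{Mueller} investigated whether the ambiguity can be removed by letting the computers weigh each other.

For a computer $C$ and a string $x$, write $C_x$ for the computer $y\mapsto C(xy)$. If $U$ is universal, so is at least
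one of $U_0$ and $U_1$. The \emph{emulation process} moves from $U$ to a universal one among them, and tosses a fair coin
if both qualify. A stationary distribution would be a machine-independent measure on the universal computers.
However, the main theorem of~\cite{Mueller} (``Markoff Chaney Virus'') says that the process is transient.
In terms of the $n$-step probabilities $p_n(U,V)$ and the probability $R(U)$ of ever returning to $U$, it states that
\begin{equation}
   G_N(U,V):=\sum_{n\geq N}p_n(U,V)\longrightarrow 0\quad(N\to\infty),
   \qquad\mbox{equivalently}\qquad R(U)<1.
   \label{EqMueller}
\end{equation}
How fast does $G_N$ tend to zero, and which values does $R$ take? We answer both questions.

A small example shows what drives the answers. Consider a computer that begins by reading $k$ bits. After the block $0^k$
it behaves like a universal computer. After any other block it behaves like a computer that is universal if and only if some
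given statement is true. If the statement is false, the process has to input $0^k$. If it is true, the process inputs something
else with probability $1-2^{-k}$. So the computer learns the truth of the statement by looking at its own input. This works for
every $\Sigma^0_3$ statement. The process therefore supplies the computers with the oracle $\emptyset'''$, the third Turing jump of
the empty set.

Our results are organized as follows.
\begin{itemize}
\item Section~\ref{SecPrelim} fixes notation and shows how to prescribe the inputs on which a computer stays universal.

\item Section~\ref{SecRate} contains the main result, Theorem~\ref{TheRate}. Let $\omega_N$ be the probability that a fixed optimal prefix
machine with oracle $\emptyset'''$ halts, but only after more than $N$ steps. For all universal $U,V$ there is a
constant $0<\kappa(U,V)<\infty$ such that
\[
   G_N(U,V)\sim\kappa(U,V)\,\omega_N,\qquad\mbox{and moreover}\qquad G_N(U,V)\asymp\sum_{n\geq N}2^{-K^{\emptyset'''}(n)}.
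\]
Here $K^A$ is prefix complexity with oracle $A$.

\item One would like a formula of this kind for $p_n$ itself. Theorem~\ref{TheTerms} places $p_n$ between $2^{-K^{\emptyset'}(n)}$ and
$2^{-K^{\emptyset'''}(n)}$, up to constants, with the best possible number of jumps on both sides. It also disproves the termwise versions
of both relations above.

\item The return probabilities $R(U)$ are exactly the numbers in $(0,1)$ that are left-c.e.\ and Martin-L\"of random
relative to $\emptyset'''$ (Theorem~\ref{TheReturn}). The construction of a computer with a prescribed return probability
is given in the appendix.

\item By the main result, $G_N(U,V)/G_N(U,V')$ converges. The limit might serve as a relative weight of $V$ and $V'$,
but it always depends on $U$ when $V\neq V'$. Theorem~\ref{TheRatio} gives its infimum and supremum.

\item Section~\ref{SecSym} treats symmetries and strings. A finitely generated group of output symmetries forces transience if and only if
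it is not virtually $\ZZ^d$ with $d\leq 2$ (Theorem~\ref{TheSym}). The probability of the output $s$ at time $n$ has lower limit
of order $2^{-K^{\emptyset^{(4)}}(s)}$ and upper limit of order $1$ (Theorem~\ref{TheString}).
\end{itemize}

We know of no earlier quantitative form of~(\ref{EqMueller}). The closest work is that of Barmpalias and Dowe~\cite{BD} on
Wallace's universality probability, the chance that a prefix computer stays universal forever on fair coin tosses.
They show that this number is random relative to $\emptyset'''$, and they characterize its possible values; see~\cite{BCP} for further
results of this type. The idea of tying the universality of a branch to an arithmetical statement comes from there.
Their input is uniformly distributed, whereas ours is steered by universality, and it is the steering that we exploit.
Our blocks of growing length are taken from M\"uller's virus. The last step to exact asymptotics uses the limit theorem of Barmpalias and
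Lewis-Pye~\cite{BLP}.

\section{Preliminaries and Grafting}
\label{SecPrelim}
A \emph{computer} is a partial recursive function $C:\s\to\s$. The empty string is $\lambda$, and $C(x)=\infty$ means that $C(x)$ is
undefined. We say that $C$ \emph{emulates} $D$ if $C_x=D$ for some $x$. Throughout, $\Phi$ is one of two sets:
\begin{itemize}
\item in the \emph{plain case}, the set $\Xi^U$ of computers that emulate every computer;
\item in the \emph{prefix case}, the set of prefix computers (those with prefix-free domain) that emulate every prefix computer.
All of these are undefined at $\lambda$.
\end{itemize}
Statements apply to both cases unless we say otherwise.

Let $T$ be a set of strings that is closed under prefixes. The \emph{walk on $T$} starts at $\lambda$ and moves from $x$ to
a uniformly chosen element of $\{x0,x1\}\cap T$. The emulation process started at $U\in\Phi$ is $X_n:=U_{x_n}$, where
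$(x_n)$ is the walk on the tree $\{x\,|\,U_x\in\Phi\}$. It is an irreducible Markov chain on $\Phi$. Its $n$-step probability $p_n(U,V)$ is
called $\mu_U^{(n)}(V|\Phi)$ in~\cite{Mueller}. We write $G:=G_0$ for its Green function. If $U_x=W\in\Phi$ and $|x|=d$, then
\begin{equation}
   p_{n+d}(U,V)\geq 2^{-d}\,p_n(W,V)\qquad\mbox{for all }n\mbox{ and }V.
   \label{EqShift}
\end{equation}

We write $g\lesssim h$ if $g$ is at most a constant times $h$, and $g\asymp h$ if this holds in both directions. The constants may depend
on the computers involved. The notation $g\sim h$ means $g/h\to 1$.

Fix an optimal prefix oracle machine $M$ that reads its program bit by bit from a one-way tape. Thus $M^A(q)=b$ means that $M$, with oracle $A$,
halts with output $b$ after reading exactly $q$. We identify numbers and strings. Let $K^A(b)$ be the length of a shortest such $q$, and put
$m^A(b):=2^{-K^A(b)}$. We use the following standard facts~\cite{LV,DH}.
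\begin{itemize}
\item If $g\geq 0$ is summable and lower semicomputable relative to $A$, then $g\lesssim m^A$ (the coding theorem).
\item If $\psi$ is partial $A$-computable, then $m^A(b)\lesssim m^A(\psi(b))$ on its domain. Also, $m^A(n)\gtrsim n^{-2}$ for $n\geq 1$.
\item A real is Martin-L\"of random relative to $A$ if and only if its first $j$ binary digits have complexity $K^A\geq j-O(1)$.
\end{itemize}

From now on, $Z:=\emptyset'''$. A real is \emph{$Z$-left-c.e.}\ if it has an \emph{approximation}, by which we mean a nondecreasing
$Z$-computable sequence of rationals converging to it. If it is also Martin-L\"of random relative to $Z$, we call it an
\emph{$\Omega$-number}. The basic example is the halting probability $\Omega$ of $M^Z$. Let $\Omega_N$ be the probability that
$M^Z$ halts within $N$ steps, so that $\omega_N=\Omega-\Omega_N$. We need two known theorems, both relativized to $Z$.

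\begin{theorem}[Solovay Completeness {\cite{CHKW,KS}}; see also {\cite{BS}}]
\label{TheKS}
Let $\alpha$ be an $\Omega$-number and let $\beta$ be $Z$-left-c.e. Then $\alpha+\beta$ is an $\Omega$-number, and
$\alpha-2^{-c}\beta$ is $Z$-left-c.e.\ for all large integers $c$.
\end{theorem}

\begin{theorem}[Barmpalias and Lewis-Pye {\cite{BLP}}]
\label{TheBLP}
If $\alpha$ is an $\Omega$-number with approximation $(\alpha_N)$, then
$\partial\alpha:=\lim_N(\alpha-\alpha_N)/\omega_N$ exists, lies in $(0,\infty)$, and does not depend on the approximation.
\end{theorem}

Our upper bounds come from counting quantifiers.

\begin{lemma}[Complexity of the Process]
\label{LemArith}
For $U\in\Phi$, the probability that the walk passes through a string $x$ is a rational number which can be computed with oracle $Z$
from $x$ and an index of $U$. For $U,V\in\Phi$, the sequence $p_n(U,V)$ is $Z$-computable, and it is upper semicomputable relative
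to $\emptyset''$.
\end{lemma}
\pf Equality of computers is a $\Pi^0_2$ property of their indices. We have $U_x\in\Phi$ if and only if $U_{xy}=U$ for some $y$,
so the tree of $U$ is c.e.\ relative to $\emptyset''$, and hence decidable with $Z$. A string $x$ in the tree has
probability $2^{-b(x)}$, where $b(x)$ counts the proper prefixes of $x$ that have both children in the tree. With $\emptyset''$ we can
approximate $b(x)$ from below, and we can list the strings $x$ of length $n$ with $U_x=V$. Summing $2^{-b(x)}$ over this list gives $p_n(U,V)$.\eop

For lower bounds, we attach copies of a universal computer to the leaves of a tree of our choice.

\begin{definition}[Graft]
\label{DefGraft}
Let $E$ be a decidable prefix-free set of nonempty strings, called \emph{exits}. Let $S\subset E$ be a nonempty $\Pi^0_2$ set, say
$S=\{z\in E\,|\,\forall a\,\exists b\ \theta(z,a,b)\}$ with $\theta$ decidable. Let $V\in\Phi$ be a computer, called the \emph{target}.
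Let the \emph{label} $\ell$ be the nowhere defined function or, in the plain case only, a total computer. The \emph{graft} $W$ is given by
\begin{itemize}
\item $W(x):=\ell(x)$ if $x$ has no prefix in $E$;
\item for $z\in E$, $W(zy):=V(y)$ if $\forall a\leq|y|\ \exists b\ \theta(z,a,b)$, and $W(zy):=\infty$ otherwise.
\end{itemize}
If no label is mentioned, $\ell$ is nowhere defined.
\end{definition}

The condition in the second item is c.e., so $W$ is a computer. In the prefix case it is a prefix computer.
If $\ell$ is nowhere defined and $V(\lambda)=\infty$, then
\begin{equation}
   W_x(1)=\infty\qquad\mbox{whenever $x$ has no prefix in $E$},
   \label{EqMarker}
\end{equation}
because $x1$ either has no prefix in $E$ or belongs to $E$.

\begin{lemma}[Grafting]
\label{LemGraft}
Let $T$ be the set of prefixes of elements of $S$. Then $W\in\Phi$, and the input of the process started at $W$ follows the walk on $T$
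until it reaches $S$. If and when it does, the process is at $V$.
\end{lemma}
\pf For $z\in S$ we have $W_z=V$. Hence $W_x\in\Phi$ for all $x\in T$. It remains to show that $W_x\notin\Phi$ if $x\notin T$ and $x$ has
no prefix in $S$. No extension $x'$ of such an $x$ has a prefix in $S$. If $x'$ has a prefix in $E\setminus S$, then $W_{x'}$ has finite domain.
Otherwise $W_{x'}(\lambda)=\ell(x')$, and in the prefix case $W_{x'}(1)=\infty$ by~(\ref{EqMarker}).

Choose a computer $D$ with infinite domain as follows. In the plain case, let $D(\lambda)$ be defined if and only if $\ell$ is nowhere defined.
In the prefix case, let $D$ be a prefix computer with $D(1)$ defined. Then no $W_{x'}$ equals $D$, so $W_x\notin\Phi$.\eop

\section{Asymptotic Computer Probability}
\label{SecRate}
We now repeat the example of the introduction infinitely often, with summable error probabilities. To control the time that this
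takes, we use a $\Pi^0_2$ predicate $Q(i,w)$ which holds for exactly one $w$ if $i\in Z$, and for no $w$ if $i\notin Z$.
The construction of $Q$ is standard. Since $Z$ is $\Sigma^0_3$, there are uniformly c.e.\ sets $A_{i,v}$ such that
$i\in Z$ if and only if some $A_{i,v}$ is infinite. Let $Q(i,\langle v,t\rangle)$ say that $A_{i,v}$ is infinite and
$\sum_{v'<v}\#A_{i,v'}=t$.

\begin{definition}[Oracle Virus]
\label{DefVirus}
Fix an integer $k\geq 1$. An input is parsed in rounds $i=0,1,2,\ldots$, each consisting of four steps.
\begin{enumerate}
\item Read a block $u_i$ of $k+i+2$ bits. If all of them are zero, exit.
\item Read a block $v_i$ of $k+i+2$ bits. If all of them are zero, put $a_i:=0$. Otherwise put $a_i:=1$, read a word of the form
$0^w1$, and record the \emph{claim} $Q(i,w)$.
\item Read one bit $r_i$, called a \emph{coin}.
\item Apply a total computable \emph{rule} to $a_0\ldots a_i$, $r_0\ldots r_i$ and the number of bits read so far.
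The rule either continues with the next round, or stops and names a delay $j\geq 0$. In the latter case, read $0^j$ and exit;
any other continuation is rejected.
\end{enumerate}
Let $E$ be the set of strings at whose last bit the parser exits, and let $S$ consist of those whose claims are all true.
Then $E$ is decidable and prefix-free, $S$ is $\Pi^0_2$, and $0^{k+2}\in S$. A graft with these sets is called an \emph{oracle virus}
with parameter $k$.
\end{definition}

Round $i$ has a \emph{fault} if $u_i$ is all zero, or if $i\in Z$ and $v_i$ is all zero. An exit is \emph{clean} if there is no fault
in its round or in an earlier one. We write $Z(i)\in\{0,1\}$ for the characteristic function of $Z$.

\begin{lemma}[The Process Supplies the Oracle]
\label{LemVirus}
Up to its exit, the process started at an oracle virus can be generated from independent, uniformly distributed $u_i$ and $r_i$ ($i\in\N$)
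and $v_i$ ($i\in Z$). All other input bits are forced. The faults are independent of the coins. Rounds $0,\ldots,i$ are free of faults
with probability
\[
   \pi_i=\prod_{h\leq i}\left(1-2^{-(k+h+2)}\right)^{1+Z(h)},
\]
and with probability at least $1-2^{-k}$ there is no fault at all. As long as there is no fault, $a_i=Z(i)$, and the number of bits read up to
$r_i$ is deterministic.
\end{lemma}
\pf By Lemma~\ref{LemGraft}, the input follows the walk on $T$. Consider a string that ends at the completion of a step. If it contains a false claim, it is
not in $T$. If all its claims are true, it is in $T$, since appending zeros leads to an exit without further claims.

Consequently, all blocks in step 1 and both bits in step 3 stay in $T$, and they are chosen uniformly. In step 2, if $i\notin Z$, only the zero
block stays in $T$. If $i\in Z$, all blocks do, and a nonzero block has to be followed by $0^w1$ with the unique $w$ satisfying $Q(i,w)$.
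The bits in step 4 are forced. The probability of some fault is at most $\sum_i 2\cdot 2^{-(k+i+2)}=2^{-k}$, and the remaining assertions follow.\eop

We note that this gives transience in the prefix case as well as in the plain case. Take $V\in\Phi$ with $V(\lambda)=\infty$ and $V(1)=\lambda$;
such a $V$ is obtained by placing a universal computer behind the input bit $0$. Let $W$ be the virus with target $V$, parameter $1$ and a rule that
never stops. With probability at least $\frac 1 2$ there is no exit, and then $V$ is never reached, by~(\ref{EqMarker}). This is impossible in an irreducible
recurrent chain. So $G(U,V)<\infty$ for all $U,V\in\Phi$, and Lemma~\ref{LemArith} and the coding theorem give
\begin{equation}
   p_n(U,V)\lesssim m^Z(n).
   \label{EqUpper}
\end{equation}
For the converse direction, the virus runs $M$ on its coins and announces the result through the time of its exit.

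\begin{proposition}[Coding by Arrival Times]
\label{PropCoding}
Let $U,V\in\Phi$. There are a computable function $f:\N\to\N$ and times $n_b\geq b$ such that
\[
   f(n_b)=b\qquad\mbox{and}\qquad p_{n_b}(U,V)\gtrsim m^Z(b)\qquad\mbox{for all }b\in\N.
\]
Moreover, $f$ is constant on an interval of more than $2^b$ integers that contains $n_b$.
\end{proposition}
\pf For $n\geq 1$, let $f_0(n)$ be the exponent of $2$ in $\lfloor\sqrt n\rfloor$. Then $f_0(n)\leq n$, and $f_0^{-1}(b)$ is an infinite union of intervals
of more than $2^b$ integers each.

Let $W$ be the virus with target $V$, parameter $1$ and the following rule. In round $i$, simulate $M$ for $i$ steps with oracle $a_0\ldots a_i$ and program
tape $r_0\ldots r_i$. If $M$ halts with output $b$ without asking for any further oracle or program bit, stop, and choose the least delay for which the total length $t$
satisfies $f_0(t)=b$. Otherwise continue.

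Let $q$ be a shortest program with $M^Z(q)=b$. With probability at least $2^{-|q|-1}$, there is no fault and the coins begin with $q$.
On this event, every simulation is an initial part of the computation $M^Z(q)$. So the rule stops in a round that depends only on $q$, and by
Lemma~\ref{LemVirus} the exit takes place at a deterministic time $t_b$. Thus $f_0(t_b)=b$ and $p_{t_b}(W,V)\geq\frac 1 2 m^Z(b)$.
With $d$ as in~(\ref{EqShift}), put $n_b:=t_b+d$, $f(n):=f_0(n-d)$ for $n>d$, and $f(n):=0$ for $n\leq d$.\eop

\begin{theorem}[Rate of Transience]
\label{TheRate}
For all $U,V\in\Phi$, the Green function $G(U,V)$ is an $\Omega$-number, and the limit
\[
   \kappa(U,V):=\lim_{N\to\infty}\frac 1{\omega_N}\sum_{n\geq N}p_n(U,V)
\]
exists, lies in $(0,\infty)$, and equals $\partial G(U,V)$. Furthermore,
\begin{equation}
   \sum_{n\geq N}p_n(U,V)\asymp\sum_{n\geq N}m^Z(n)\qquad\mbox{and}\qquad
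   \max_{n\geq N}p_n(U,V)\asymp\max_{n\geq N}m^Z(n).
   \label{EqTails}
\end{equation}
\end{theorem}
\pf The upper bounds in~(\ref{EqTails}) follow from~(\ref{EqUpper}). The lower bounds follow from Proposition~\ref{PropCoding}, since the
times $n_b$ with $b\geq N$ are distinct and at least $N$.

We drop the arguments $U,V$. By Lemma~\ref{LemArith}, the partial sums $G-G_N$ form an approximation of $G$. Randomness now follows by Chaitin's
argument (cf.\ the criteria for slow convergence in~\cite{BS}). Let $g_j$ be $G$ truncated after $j$ binary places. Given these digits and the oracle $Z$,
we can find the least $N$ with $G-G_N>g_j-2^{-j}$. For this $N$ we have $m^Z(N)\lesssim G_N\leq 2^{1-j}$, so $K^Z(N)\geq j-O(1)$.
Hence the first $j$ digits of $G$ have complexity $K^Z\geq j-O(1)$, and $G$ is an $\Omega$-number. Theorem~\ref{TheBLP}, applied
to the partial sums, gives the limit.\eop

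The next theorem shows that the summation over $n\geq N$ cannot be omitted.

\begin{theorem}[Individual Terms]
\label{TheTerms}
Let $U,V\in\Phi$ and $p_n:=p_n(U,V)$. All inequalities below refer to sufficiently large $n$.
\begin{itemize}
\item[(a)] We have $m^{\emptyset'}(n)\lesssim p_n\lesssim m^{\emptyset'''}(n)$. The upper bound is attained, up to a constant factor,
for infinitely many $n$.
\item[(b)] The ratio $p_n/m^{\emptyset''}(n)$ has lower limit $0$ and upper limit $\infty$.
\item[(c)] There is no oracle $A$ with $p_n\asymp m^A(n)$.
\item[(d)] The ratio $p_{n+1}/p_n$ has no limit. Consequently, there is no single sequence to which all the sequences $p_n(U',V)$, $U'\in\Phi$,
are asymptotically proportional.
\end{itemize}
\end{theorem}
\pf (a) The upper bound is~(\ref{EqUpper}). It is attained at the times $n_b$, because $f(n_b)=b$ gives
$m^Z(n_b)\lesssim m^Z(b)\lesssim p_{n_b}$.

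For the lower bound, write $\bar q:=0q_10q_2\ldots 0q_{|q|}$, and let $E$ be the set of all strings $z=\bar q\,1\,0^j1$. Put such a $z$ into $S$ if every halting
computation $M^{\emptyset'}(q')=n'$ in which $q'$ is a prefix or an extension of $q$ satisfies $q'=q$ and $n'=|z|$. The complement of $S$ is c.e.\ relative
to $\emptyset'$, so $S$ is $\Pi^0_2$.

Let $q$ be a shortest program with $M^{\emptyset'}(q)=n$. For large $n$ we have $n\geq 2|q|+2$, so there is a string $z=\bar q\,1\,0^j1$ of length $n$.
It lies in $S$, and it is the only element of $S$ whose program part is a prefix or an extension of $q$. Along $z$, the tree $T$ can therefore branch
only at the $|q|$ positions that carry the bits of $q$. The graft $W$ with target $V$ thus satisfies $p_n(W,V)\geq m^{\emptyset'}(n)$.
Now use~(\ref{EqShift}) and $m^{\emptyset'}(n-d)\asymp m^{\emptyset'}(n)$.

(b) We make two observations about an arbitrary oracle $A$. First, suppose that $g\geq 0$ tends to zero and is upper semicomputable relative to $A$.
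Given $j$, we can find with $A$ some $n\geq j$ with $g(n)<2^{-j}$, and this $n$ has $m^A(n)\gtrsim j^{-2}$. Hence
\begin{equation}
   \liminf_n g(n)/m^A(n)=0.
   \label{EqDiag}
\end{equation}
Second,
\begin{equation}
   p_n\lesssim m^A(n)\quad\Longrightarrow\quad m^Z\lesssim m^A,
   \label{EqForce}
\end{equation}
since the assumption gives $m^Z(b)\lesssim p_{n_b}\lesssim m^A(n_b)\lesssim m^A(b)$.

The lower limit in (b) is~(\ref{EqDiag}) with $g(n)=p_n$ and $A=\emptyset''$, which applies by Lemma~\ref{LemArith}. If the upper limit were finite,
(\ref{EqForce}) would give $m^Z\lesssim m^{\emptyset''}$. This contradicts~(\ref{EqDiag}) for the $Z$-computable function $g=m^{\emptyset''}$ and $A=Z$.

(c) By~(\ref{EqForce}), such an oracle would give $m^{\emptyset''}(n)\lesssim m^Z(n)\lesssim m^A(n)\lesssim p_n$, contrary to (b).

(d) By (a), $n^{-2}\lesssim p_n\leq 1$, so the only possible limit is $1$. The function $b\mapsto\sum_{n:f(n)=b}p_n$ is summable and lower semicomputable
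relative to $Z$. Therefore
\[
   \sum_{n:f(n)=b}p_n\lesssim m^Z(b)\lesssim p_{n_b}.
\]
Suppose that $p_{n+1}/p_n\to 1$, and fix any $J$. For large $b$, the sum on the left contains $J$ consecutive terms including $p_{n_b}$, each at
least $\frac 1 2 p_{n_b}$. For large $J$ this is a contradiction. For the last assertion, define $U'$ by $U'(\lambda)=\infty$ and $U'_0=U'_1=U$. Then
$p_{n+1}(U,V)/p_{n+1}(U',V)=p_{n+1}/p_n$ has no limit.\eop

We turn to the second form of~(\ref{EqMueller}).

\begin{theorem}[Return Probabilities]
\label{TheReturn}
The set $\{R(U)\,|\,U\in\Phi\}$ is the set of all $\Omega$-numbers in $(0,1)$.
\end{theorem}
\pf We have $R(U)=1-1/G(U,U)$, and $0<R(U)<1$ by irreducibility and transience. The map $t\mapsto 1-1/t$ is computable, increasing and locally bi-Lipschitz on $(0,\infty)$.
So it preserves approximations and Martin-L\"of randomness, and $R(U)$ is an $\Omega$-number by Theorem~\ref{TheRate}. The converse inclusion
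is proved in the appendix.\eop

For the converse inclusion, and for the next theorem, we need exact control over clean exits. A \emph{program for} a real $\gamma\geq 0$ is an oracle program that,
with oracle $Z$, enumerates a set $B$ of rationals with $\sup(B\cup\{0\})=\gamma$.

\begin{lemma}[Tuning]
\label{LemTuning}
From $k\geq 1$ and a program for a real $\gamma\in[0,1-2^{-k}]$, one can compute a rule for which the virus with parameter $k$ has a clean exit with
probability exactly $\gamma$.
\end{lemma}
\pf Run the program for $i$ steps, interrupting it if it queries the oracle beyond $i$. Let $\gamma_i$ be the largest of $0$ and the rationals enumerated.
Then $\gamma_i$ increases to $\gamma$. Put $t_{-1}:=0$, and let $t_i$ be the largest integer multiple of $2^{-i-1}$ such that
\[
   \sigma_i:=\sum_{h\leq i}\pi_h\,(t_h-t_{h-1})\leq\gamma_i.
\]
The choice $t_i=t_{i-1}$ is admissible, so $t_i\geq t_{i-1}$. Since $\pi_h\geq 1-2^{-k}\geq\gamma$, we have $t_i\leq 1$. By maximality,
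$\sigma_i>\gamma_i-2^{-i-1}$, so $\sigma_i\to\gamma$.

This recipe computes $t_i$ from $Z(0)\ldots Z(i)$, and it terminates on any other bits as well. The rule applies it to $a_0\ldots a_i$, and stops with delay
$0$ if the binary fraction $0.r_0\ldots r_i$ is less than the result. The number $\xi:=0.r_0r_1\ldots$ is uniform in $[0,1]$ and independent of the faults.
Up to a null set, a clean exit occurs in round $i$ if and only if rounds $0,\ldots,i$ have no fault and $t_{i-1}\leq\xi<t_i$. This has probability
$\pi_i(t_i-t_{i-1})$, and these numbers add up to $\gamma$.\eop

In a positive recurrent process, the quotient of the expected numbers of visits to two states tends to the quotient of their stationary probabilities. Theorem~\ref{TheRate}
provides a substitute, namely $\lim_N G_N(U,V)/G_N(U,V')=\kappa(U,V)/\kappa(U,V')$. It involves only the arbitrarily distant future, so one might hope that it forgets $U$.

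\begin{theorem}[Ratio Limits Remember the Start]
\label{TheRatio}
In the plain case, for all $V\neq V'$ in $\Phi$,
\[
   \inf_{U\in\Phi}\frac{\kappa(U,V)}{\kappa(U,V')}=\frac{G(V',V)}{G(V',V')}<\frac{G(V,V)}{G(V,V')}=\sup_{U\in\Phi}\frac{\kappa(U,V)}{\kappa(U,V')}.
\]
\end{theorem}
\pf Let $h(X,V)$ be the probability that the process started at $X$ is at $V$ at some time $n\geq 0$. Then $G(X,V)=h(X,V)G(V,V)$ and
$G(X,V')\geq h(X,V)G(V,V')$. Since $G_N(U,\cdot)=\sum_X p_N(U,X)G(X,\cdot)$, the supremum is at most $G(V,V)/G(V,V')$.

Fix $j$, and let $\gamma$ be half the fractional part of $2^j\Omega$. This is an $\Omega$-number with $\partial\gamma=2^{j-1}$. Let $W$ be the virus
with parameter $1$, tuned to $\gamma$, with target $V$ and a constant label different from $V(\lambda)$ and $V'(\lambda)$. Its total exit probability is
$\eta=\gamma+\beta$, where the probability $\beta$ of an unclean exit is $Z$-left-c.e.\ by Lemma~\ref{LemArith}. By Theorem~\ref{TheKS}, $\eta$ is an $\Omega$-number, and adding
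approximations shows that $\partial\eta\geq 2^{j-1}$.

Let $Y\in\{V,V'\}$. The label prevents visits to $Y$ before the exit, so $G(W,Y)=\eta\,G(V,Y)$. We approximate this product by the product of nonnegative
approximations of its factors. Theorem~\ref{TheBLP} then gives
\[
   \kappa(W,Y)=(\partial\eta)\,G(V,Y)+\eta\,\kappa(V,Y).
\]
As $j\to\infty$ the first term dominates, which proves the formula for the supremum. Exchanging $V$ and $V'$ gives the infimum. The infimum divided by the supremum
is $h(V,V')h(V',V)\leq R(V)<1$.\eop

\section{Symmetries and Limits of String Probability}
\label{SecSym}
Could other transition probabilities make the process recurrent? M\"uller showed that a computer set is not positive recurrent if it is closed under
a group of computable output permutations all of whose orbits are infinite. We determine when symmetry excludes null recurrence as well.

Following~\cite{Mueller}, a computer set $\Psi$ is \emph{irreducible} if its members all emulate each other. It is \emph{branching} if for every $C\in\Psi$
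the set $\{x\,|\,C_x\in\Psi\}$ is closed under prefixes and differs from $\{\lambda\}$. The walks on these trees define the emulation process of $\Psi$.
A computer is \emph{surjective} if every string is among its outputs.

Call a group \emph{small} if it is finite or has a subgroup of finite index isomorphic to $\ZZ$ or $\ZZ^2$. We use Varopoulos' theorem
\cite[Theorem~3.24]{Woess}: a finitely generated group that carries a recurrent irreducible random walk is small, and on a small group every symmetric
random walk with finite support is recurrent.

\begin{theorem}[Output Symmetry and Transience]
\label{TheSym}
Let $\Gamma$ be a finitely generated group of computable permutations of $\s$, acting on computers by $C\mapsto g\circ C$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma$ is not small.
\item[(b)] Every irreducible Markov chain with $\Gamma$-invariant transition probabilities on a nonempty $\Gamma$-invariant set of surjective computers is transient.
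\item[(c)] The emulation process of every nonempty, branching, irreducible, $\Gamma$-invariant set of surjective computers is transient.
\end{itemize}
\end{theorem}
\pf (a)$\Rightarrow$(b). Suppose that such a chain is recurrent, and pick a state $C$. As $C$ is surjective, $g\mapsto g\circ C$ identifies $\Gamma$ with the orbit of $C$.
Observed only at its visits to this orbit, the chain is irreducible, recurrent, and invariant under left multiplication. So it is a recurrent irreducible random
walk on $\Gamma$, and $\Gamma$ is small.

(b)$\Rightarrow$(c). The emulation process is $\Gamma$-invariant because $(g\circ C)_x=g\circ C_x$.

(c)$\Rightarrow$(a). Let $\Gamma$ be small. Make a list $(g_u)_{u\in\{0,1\}^k}$ that consists of finitely many generators, their inverses, and enough copies of the identity.
Let $s_0,s_1,\ldots$ be the standard list of all strings. Define a total computer $C$ by recursion on the input length:
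\begin{align*}
   C(1^j)&:=s_j\quad(j\geq 0), & C(1^j0y)&:=C(y)\quad(j\geq 1),\\
   C(0u)&:=\lambda\quad(|u|<k), & C(0uy)&:=g_u(C(y))\quad(|u|=k).
\end{align*}
Let $\Psi:=\{C_x\,|\,x\in\s\}$. This set is branching, and its process inputs fair bits. A block $1^j0$ with $j\geq 1$ leads from $g\circ C$ to itself, and a block
$0u$ with $|u|=k$ leads from $g\circ C$ to $gg_u\circ C$. Hence $\Psi$ contains every $g\circ C$ and is $\Gamma$-invariant. Every string extends to a concatenation
of blocks with product $1$ in $\Gamma$. So every member of $\Psi$ emulates $C$, which shows that $\Psi$ is irreducible and consists of surjective computers.
Almost surely the input splits into infinitely many blocks. At their ends, the process performs a symmetric random walk on $\Gamma$ with finite support.
This walk is recurrent, so (c) fails.\eop

A computable bijection between $\s$ and $\ZZ^3$ turns the translations into a group of computable permutations that is not small. So
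\emph{every} irreducible Markov chain on the universal computers that is invariant under computable output permutations is transient. On the other hand, the
translations of $\ZZ$ satisfy M\"uller's hypothesis and still admit a recurrent computer set.

Transience alone does not prevent the distribution of the \emph{outputs} from converging. The $n$-step string probability $\mu_U^{(n)}(s|\Xi^U)$
of~\cite{Mueller} is the probability that $X_n(\lambda)=s$ for the process started at $U$. Muchnik's theorem on limit frequencies (see~\cite{BMSV}) suggests that
a lower limit should cost one more jump. Combining that idea with the oracle virus gives the following result.

\begin{theorem}[Limits of String Probability]
\label{TheString}
For every $U\in\Xi^U$, uniformly in $s\in\s$,
\[
   \liminf_{n\to\infty}\mu_U^{(n)}(s|\Xi^U)\asymp 2^{-K^{\emptyset^{(4)}}(s)}\qquad\mbox{and}\qquad
   \limsup_{n\to\infty}\mu_U^{(n)}(s|\Xi^U)\asymp 1.
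\]
The same holds for the Ces\`aro means. In particular, the limit and the Ces\`aro limit exist for at most finitely many $s$.
\end{theorem}
\pf By Lemma~\ref{LemArith}, the string probabilities and their Ces\`aro means are $Z$-computable in $n$ and $s$. Their lower limits, being of the form
$\sup_N\inf_{n\geq N}$, are lower semicomputable relative to $Z'=\emptyset^{(4)}$. By Fatou's lemma they sum to at most $1$ over $s$. So they are $\lesssim m^{Z'}(s)$.

For the two lower bounds we use viruses with parameter $1$, any target, and a rule that never stops. If there is no fault, there is no exit, and the output at every time
is the label of the input so far. By~(\ref{EqShift}), lower bounds for a virus carry over to $U$ at the cost of a constant factor and a time shift.

The first label $\ell(x)$ is computed as follows. Let $i$ be the last round completed in $x$. Let $J_i$ be the set of $e\leq i$ such that the $e$-th oracle program halts on input $e$ within $i$ steps,
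using only the oracle bits $a_0\ldots a_i$. Run $M$ for $i$ steps with oracle $J_i$ and program tape $r_0\ldots r_i$, and let $\ell(x)$ be its output. If there is no output or
no completed round, let $\ell(x):=\lambda$. In the absence of faults, $J_i$ increases to $Z'$. Suppose that $M^{Z'}(q)=s$. With probability at least $2^{-|q|-1}$, there is no fault
and the coins begin with $q$. The label then equals $s$ from some time on. So the lower limit is $\gtrsim m^{Z'}(s)$, and the lower limit of the Ces\`aro means is at least as large.

For the second label, let $\ell(\lambda):=\lambda$, and let $\ell(x):=s_b$ if $j!\leq|x|<(j+1)!$ and $b$ is the exponent of $2$ in $j$. For this virus, each string has probability at least $\frac 1 2$
throughout infinitely many of the time intervals $[j!,(j+1)!)$. So its Ces\`aro means have upper limit at least $\frac 1 2$, and so do the probabilities themselves.

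The last assertion follows because $m^{Z'}$ is summable.\eop

\section{Conclusions and Interpretation}
\label{SecConclusions}
The emulation process looks like coin tossing, but at each step it tests whether a computer is universal. A computer can read the results of these tests off its input.
This is why late visits occur at the same asymptotic rate as late halting with oracle $\emptyset'''$, and why the return probabilities are the $\Omega$-numbers of that oracle.

The rate $\omega_N$ is machine-independent in a strong sense: changing the computers multiplies $G_N$ by a factor that converges. The constant $\kappa(U,V)$, however, retains the choice of
the starting computer. Neither ratio limits, nor limits of string probabilities, nor other irreducible chains that respect the renaming of outputs yield a canonical distribution. This supports
the negative conclusion of~\cite{Mueller}.

Two finer points are left open. Theorem~\ref{TheTerms} excludes common asymptotics for the individual terms $p_n(U,V)$, but we have not decided whether their order of magnitude
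depends on $U$ and $V$. We have also not decided whether the finitely many exceptional strings in Theorem~\ref{TheString} can occur.

\appendix[Every $\Omega$-Number in $(0,1)$ is a Return Probability]
We complete the proof of Theorem~\ref{TheReturn}. Let $\alpha\in(0,1)$ be an $\Omega$-number. We would like to use a computer $U$ that runs a virus tuned to $\alpha$
with target $U$. But faults cause further returns, and so does the branch that is needed to make $U$ universal. We make these contributions small, subtract a guess for them
in advance, and let the recursion theorem supply a correct guess.

\emph{Step 1: The guesses.} Let $B_e$ be the set of rationals enumerated by the $e$-th oracle program with oracle $Z$, and put
$\beta_e:=\min\{1,\sup(B_e\cup\{0\})\}$. Then $\beta:=\sum_e 2^{1-e}\beta_e$ is $Z$-left-c.e. By Theorem~\ref{TheKS}, we can fix an integer $c\geq 1$ such that
$\alpha-2^{-c}\beta$ is $Z$-left-c.e.\ and $2^{1-c}<\min\{\alpha,1-\alpha\}$. Given $e$, put $k:=c+e$ and
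\[
   \alpha^{(e)}:=\alpha-2^{1-k}\beta_e=(\alpha-2^{-c}\beta)+2^{-c}\sum_{e'\neq e}2^{1-e'}\beta_{e'}.
\]
The last expression yields a program for $\alpha^{(e)}$, computably in $e$. Moreover,
\[
   0<\alpha^{(e)}<1-2^{1-k}<(1-2^{-k})^2.
\]
By Lemma~\ref{LemTuning}, we can compute from $e$ a rule for which the virus with parameter $k$ has a clean exit with probability $\alpha^{(e)}/(1-2^{-k})$.

\emph{Step 2: The computer.} Fix $V\in\Phi$. Define $U=U^{(e)}$ by
\[
   U(1):=\lambda,\qquad U(0\,0^k y):=V(y),\qquad U(0uy):=W(y)\quad(|u|=k,\ u\neq 0^k),
\]
and let $U$ be undefined elsewhere. Here $W$ is given by the formulas of Definition~\ref{DefGraft}, with the sets $E$ and $S$ of the virus from Step 1, no label, and target $U$.
These formulas call $U$ only on shorter inputs. So they define a computer, with an index computable from $e$.

In the prefix case, $U$ is a prefix computer. Indeed, take a string in the domain of $U$ with a proper extension in the domain, and let it be as short as possible. As $V$ is a prefix computer and $E$ is
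prefix-free, the two strings have the form $0uzy$ and $0uzy'$ with $u\neq 0^k$ and the same $z\in E$. Then $y$ and $y'$ form a shorter pair of this kind, a contradiction.
In both cases $U$ emulates $V$. Hence $U\in\Phi$, and $W$ is an oracle virus with target $U$.

\emph{Step 3: Its return probability.} The computer $U_1$ has finite domain, while $V,W\in\Phi$. So the process started at $U$ inputs $0$ and then a uniformly distributed block $u$ of
length $k$. Call the run \emph{bad} if $u=0^k$, or if $u\neq 0^k$ and the virus that is then entered has a fault up to its exit (at any time, if it never exits).
A run is bad with probability at most $2^{1-k}$.

Consider a run that is not bad. All computers that it visits after time $0$ and before the exit of the virus are undefined at the input $1$. This follows from $W(\lambda)=\infty$
while $u$ is being read, and from~(\ref{EqMarker}) afterwards. So these computers differ from $U$, and the run returns to $U$ if and only if the virus has a clean exit. Therefore
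\begin{equation}
   R(U^{(e)})=\alpha^{(e)}+\delta_e,
   \label{EqSplit}
\end{equation}
where $\delta_e\leq 2^{1-k}$ is the probability that the run is bad and returns to $U$.

\emph{Step 4: The correct guess.} A run is bad and returns if and only if some finite part of its input exhibits both events. With $Z$ we can decide whether a given string does so,
and by Lemma~\ref{LemArith} we can compute its probability, uniformly in $e$. Summing over the minimal such strings gives a program for $2^{k-1}\delta_e\in[0,1]$.
So there is a total computable function $g$ with $\delta_e=2^{1-k}\beta_{g(e)}$ for all $e$. By the recursion theorem for oracle programs, some $e$ satisfies $B_{g(e)}=B_e$, and hence
$\beta_{g(e)}=\beta_e$. For this $e$, Equation~(\ref{EqSplit}) reads
\[
   R(U^{(e)})=\alpha-2^{1-k}\beta_e+2^{1-k}\beta_e=\alpha,
\]
as required.\eop

\end{document}
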